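\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\alt}{\left(\frac{\partial}{\partial t_1}-\frac{\partial}{\partial t_2}
  +\frac{\partial}{\partial t_3}-\frac{\partial}{\partial t_4}\right)}

\begin{document}

\title{A change-of-variables proof of the Makeenko--Migdal equation\\
for Yang--Mills theory on the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the planar Makeenko--Migdal equation, both for $U(N)$ Wilson loops and
in L\'evy's abstract form, by translating edge variables. A group element
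inserted into the holonomy of one face at a crossing can be moved to the next
face by such a translation. This gives an exact finite-difference identity, and
the Makeenko--Migdal equation is its second-order Taylor coefficient. In
contrast to the short proofs of Driver, Hall, and Kemp, the argument has no
integration by parts and no cross terms to cancel, and it applies directly when
the edges or faces at the crossing coincide or one of the faces is unbounded.
\end{abstract}

\section{Introduction}

Yang--Mills theory on the plane, with compact structure group $K$, assigns to
each loop $L$ a random holonomy $\hol(L)\in K$. The theory was constructed by
L.~Gross, C.~King, and A.~Sengupta \cite{GKS} and by B.~Driver \cite{Dr1}. When
$L$ lies in a planar graph, Driver's formula, recalled in (\ref{driver}) below,
writes the expected trace of $\hol(L)$ as a finite-dimensional integral in which
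the areas of the faces appear as the time parameters of heat kernels on $K$.

The \emph{Makeenko--Migdal equation} computes an alternating sum of four area
derivatives of this expectation at a point where $L$ crosses itself. It goes
back to a heuristic argument of Makeenko and Migdal \cite{MM}, and its
two-dimensional form is due to V.~A.~Kazakov and I.~K.~Kostov \cite{KK}. The
first rigorous proof is that of T.~L\'evy \cite{Levy1}, and the second that of
A.~Dahlqvist \cite{Dahl}. Driver, B.~Hall, and T.~Kemp \cite{DHK} found three
much shorter proofs, and with F.~Gabriel \cite{DGHK} they extended the result to
compact surfaces. The equation is a basic tool in the study of the large-$N$
limit, or master field, on the plane \cite{Levy1} and on the sphere \cite{DN}.

To state it, take $K=U(N)$, with inner product on $\mathfrak{u}(N)$ and
normalized trace given by
\begin{equation}\label{metric}
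\langle X,Y\rangle=N\,\mathrm{trace}(X^*Y),\qquad
\tr(A)=\frac1N\,\mathrm{trace}(A).
\end{equation}
Let $v$ be a vertex of degree four in a planar graph. List the oriented edges
leaving $v$ in cyclic order, in either sense, as $e_1,e_2,e_3,e_4$, with indices
read modulo $4$. An edge with both ends at $v$ is listed once with each
orientation. Let $F_j$ be the face occupying the angle between $e_j$ and
$e_{j+1}$, and let $t_j$ be its area. The $F_j$ may coincide, and
$\partial/\partial t_j$ means $0$ if $F_j$ is unbounded.

A loop $L$ in the graph, based at $v$, has a \emph{simple crossing} at $v$ if
the labels can be chosen so that $L=L_1L_2$, where $L_1$ begins with $e_1$ and
ends with $e_4^{-1}$, $L_2$ begins with $e_2$ and ends with $e_3^{-1}$, and
neither $L_1$ nor $L_2$ visits $v$ between its beginning and its end.

\begin{theorem}[Makeenko--Migdal equation for $U(N)$]\label{un.thm}
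If $L=L_1L_2$ has a simple crossing at $v$, then
\begin{equation}\label{un}
\alt\E\{\tr(\hol(L))\}=\E\{\tr(\hol(L_1))\,\tr(\hol(L_2))\}.
\end{equation}
\end{theorem}

Our purpose is to give a simpler proof of this theorem and of L\'evy's abstract
version of it (Theorem \ref{abstract.thm}), which allows any $K$ and more
general integrands. By the heat equation, an area derivative can be computed by
inserting $x=e^{sX}$ into the holonomy of the face, taking the coefficient of
$s^2$, and summing over $X$. We postpone the differentiation. Translating an
edge variable by $x$ carries the insertion across that edge, so all four
insertions can be brought to $F_1$. The four integrals then have the same
density, and their integrands combine into a mixed second difference (Theorem
\ref{finite.thm}). That difference is already of order $s^2$, so its coefficient
can be read off with no further differentiation of the density.

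The shortest complete earlier proof that we know is the second one in \cite{DHK}
(Section 2.4.2 there). It integrates by parts twice, using an invariance of the
integrand before each step, and then expands second derivatives of products of
heat kernels, in which the cross terms cancel. It also requires four distinct
edges and four distinct bounded faces at $v$. The other cases are deduced in
\cite[Section 4]{DHK} by enlarging the graph and using the consistency of the
Yang--Mills measure under refinement. Our proof needs neither the computation
nor the reduction. Later proofs bring other insights but use more machinery:
stochastic calculus in \cite{Dr2}, sums over surfaces in \cite{PPSY}, and
lattice approximation in \cite{SSZ}. L\'evy \cite{Levy2} has recently given a
short deduction of the $U(N)$ equation from a combinatorial formula for Wilson
loop expectations. That formula rests in turn on a long representation-theoretic
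computation.

Several of our ingredients are borrowed. Extended gauge invariance, the abstract
equation, and its specialization to $U(N)$ are due to L\'evy \cite{Levy1}, who
also transports area derivatives from face to face, in infinitesimal form, until
they reach the unbounded face. The plan of working only at the crossing is that
of \cite{DHK}, and our relation (\ref{slide}) is an integrated form of the
identities for derivatives of heat kernels in \cite[Section 2.4.1]{DHK}.
Translation invariance already underlies the argument of \cite{MM}, and moving a
defect by a change of variables is familiar from the disorder variables of
statistical mechanics \cite{KC}. What we add is the finite identity of Theorem
\ref{finite.thm}, which we have not seen elsewhere, and the resulting proof.

\section{A proof by translating edge variables}

\subsection{The set-up}

Let $K$ be a compact Lie group with a bi-invariant metric. Sums over $X$ always
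run over an orthonormal basis of its Lie algebra. The heat kernel $\rho_t(h)$ is
smooth on $(0,\infty)\times K$, is invariant under conjugation and inversion of
$h$, and satisfies
\begin{equation}\label{heat}
\frac{\partial}{\partial t}\rho_t(h)
=\frac12\sum_X\left.\frac{d^2}{ds^2}\rho_t(he^{sX})\right|_{s=0}.
\end{equation}

Let $\G$ be a finite graph in the plane with $n$ unoriented edges; multiple
edges and edges with equal endpoints are allowed. As in \cite{DHK}, we take the
boundaries of the faces to be connected (see also Section \ref{ext.sec}). Each
oriented edge $e$ carries an \emph{edge variable} $a_e\in K$, subject to
$a_{e^{-1}}=a_e^{-1}$. Choosing one orientation of each edge identifies the
space of edge variables with $K^n$, and $d\mathbf{a}$ denotes its normalized
Haar measure. The holonomy of a path is the product of its edge variables from
right to left, so that $\hol(L_1L_2)=\hol(L_2)\hol(L_1)$.

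Let $h_F$ be the holonomy around the boundary of a face $F$, and $|F|$ the area
of $F$. The Yang--Mills measure for $\G$ is
\begin{equation}\label{driver}
d\mu=\cR\,d\mathbf{a},\qquad \cR=\prod_{F\text{ bounded}}\rho_{|F|}(h_F).
\end{equation}
By the symmetries of $\rho_t$, the starting point and direction of each boundary
are immaterial. The expectations in (\ref{un}) are integrals against $\mu$. This
is \cite[Theorem 6.4]{Dr1} if one starts from the continuum theory, and it is
the definition in \cite{Levy1}. Area derivatives are taken by regarding the
$|F|$ in (\ref{driver}) as independent positive parameters.

Fix a vertex $v$ of degree four, with $e_j$, $F_j$, and $t_j$ as in the
introduction, and write $a_j=a_{e_j}$. We traverse every boundary, including
that of the unbounded face, with the face on the left if the $e_j$ are numbered
counterclockwise, and on the right otherwise. The proof uses just two properties
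of these boundary loops, both immediate from their definition.
\begin{enumerate}
\item[(B1)] Taken together, the boundary loops traverse each oriented edge
exactly once.
\item[(B2)] In the boundary loop of $F_j$, read cyclically, $e_{j+1}^{-1}$ is
followed by $e_j$.
\end{enumerate}

\subsection{The abstract Makeenko--Migdal equation}

For $x\in K$, let $T_j(x)$ be the operator on functions of the edge variables
that makes the substitution
\begin{equation}\label{subst}
a_{e_j}\mapsto a_{e_j}x,\qquad a_{e_j^{-1}}\mapsto x^{-1}a_{e_j^{-1}}.
\end{equation}
This substitution is a translation in one factor of $K^n$, so it preserves
$d\mathbf{a}$, and $T_j(x)^{-1}=T_j(x^{-1})$. For $i\neq j$, the operators
$T_i(x)$ and $T_j(y)$ commute: they act on different factors or, if
$e_i=e_j^{-1}$, on opposite sides of one factor.

\begin{definition}
A function $f$ on $K^n$ has \emph{extended gauge invariance} at $v$ if
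\begin{equation}\label{egi}
T_1(x)T_3(x)f=f\quad\text{and}\quad T_2(x)T_4(x)f=f\qquad\text{for all }x\in K.
\end{equation}
For any smooth $f$, we put
\begin{equation}\label{grad}
\nabla^{a_1}\cdot\nabla^{a_2}f=\sum_X\left.\frac{\partial^2}{\partial s\,\partial u}
T_1(e^{sX})T_2(e^{uX})f\right|_{s=u=0}.
\end{equation}
\end{definition}

These definitions agree with those of \cite[Section 2.3]{DHK} when the four
edges are distinct, and with those of \cite[Section 4.2]{DHK} when they are not.

\begin{theorem}[L\'evy's abstract equation]\label{abstract.thm}
Let $v$ be any vertex of degree four, and let $f:K^n\to\mathbb{C}$ be smooth
with extended gauge invariance at $v$. Then
\begin{equation}\label{abstractMM}
\alt\int f\,d\mu=-\int\nabla^{a_1}\cdot\nabla^{a_2}f\,d\mu.
\end{equation}
\end{theorem}

We first recall the standard passage from this result to the $U(N)$ equation.

\begin{proof}[Proof of Theorem \ref{un.thm}]
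Put $H_i=\hol(L_i)$ and $f=\tr(\hol(L))=\tr(H_2H_1)$. Each $L_i$ leaves $v$ once
and arrives at $v$ once, so $T_1(x),\dots,T_4(x)$ act respectively by
\[
H_1\mapsto H_1x,\qquad H_2\mapsto H_2x,\qquad
H_2\mapsto x^{-1}H_2,\qquad H_1\mapsto x^{-1}H_1,
\]
each fixing the other holonomy. Hence $f$ satisfies (\ref{egi}), and
$\nabla^{a_1}\cdot\nabla^{a_2}f=\sum_X\tr(H_2XH_1X)$.

An orthonormal basis of $\mathfrak{u}(N)$ is also a complex orthonormal basis of
the $N\times N$ matrices for the Hermitian form in (\ref{metric}). For any
matrix $C$, the sum $\sum_XX^*CX$ is unaffected by a unitary change of basis, so
we may compute it with the scaled matrix units $E_{kl}/\sqrt N$:
\begin{equation}\label{magic}
-\sum_XXCX=\sum_XX^*CX=\frac1N\sum_{k,l}E_{lk}CE_{kl}=\tr(C)I.
\end{equation}
Thus $-\nabla^{a_1}\cdot\nabla^{a_2}f=\tr(H_1)\tr(H_2)$, and
(\ref{abstractMM}) becomes (\ref{un}).
\end{proof}

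\subsection{A ``finite'' equation and the proof of the theorem}\label{proof.sec}

Regard the $h_F$, for all faces $F$, as unreduced cyclic words in the letters
$a_e$. By (B1), each oriented edge supplies exactly one letter. By (B2), the
cyclic word of $F_j$ has the form
\[
\cdots\,a_{e_j}\,a_{e_{j+1}^{-1}}\,\cdots.
\]
We call the gap to the right of $a_{e_j}$, which is also the gap to the left of
$a_{e_{j+1}^{-1}}$, the \emph{$j$th corner}. The four corners are different
gaps, whatever coincidences there are among the edges and faces.

Let $\cR_j(x)$ be the function on $K^n$ obtained from $\cR$ by writing $x$ in
the $j$th corner. In other words, we start the boundary of $F_j$ with $e_j$ and
replace the factor $\rho_{t_j}(h_{F_j})$ by $\rho_{t_j}(h_{F_j}x)$. If $F_j$ is
unbounded, its word does not enter (\ref{driver}), and $\cR_j(x)=\cR$.

\begin{theorem}[Finite Makeenko--Migdal equation]\label{finite.thm}
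Fix $x\in K$, and abbreviate $T_j=T_j(x)$ and $\cR_j=\cR_j(x)$. If $f$ is
continuous and $T_1T_3f=f$, then
\begin{equation}\label{finite}
\int f\,(\cR_1-\cR_2+\cR_3-\cR_4)\,d\mathbf{a}
=\int\big[(1-T_1)(1-T_2^{-1})f\big]\,\cR_1\,d\mathbf{a}.
\end{equation}
\end{theorem}

The abstract equation is the second-order term of this identity.

\begin{proof}[Proof of Theorem \ref{abstract.thm}]
Set $x=e^{sX}$ in (\ref{finite}), take the Taylor coefficient of $s^2$ at $s=0$,
and sum over $X$. The integrands are smooth and $K^n$ is compact, so this may be
done under the integrals. On the left, the heat equation (\ref{heat}) shows that
$\cR_j$ is replaced by $\partial\cR/\partial t_j$ (zero if $F_j$ is unbounded),
and we obtain the left side of (\ref{abstractMM}). On the right,
$\cR_1=\cR+O(s)$, while, with $\varphi(s,u)=T_1(e^{sX})T_2(e^{uX})f$, the
bracket equals
\[
\varphi(0,0)-\varphi(s,0)-\varphi(0,-s)+\varphi(s,-s)
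=-s^2\,\frac{\partial^2\varphi}{\partial s\,\partial u}(0,0)+O(s^3).
\]
By (\ref{grad}), we obtain the right side of (\ref{abstractMM}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite.thm}]
The substitution (\ref{subst}) alters exactly two letters in the boundary words.
It writes $x$ to the right of $a_{e_j}$, which is in corner $j$, and $x^{-1}$ to
the left of $a_{e_j^{-1}}$, which is in corner $j-1$. In $\cR_{j-1}$, this
$x^{-1}$ cancels the $x$ already there. The heat kernel, being conjugation
invariant, depends only on the cyclic word, and so
\begin{equation}\label{slide}
T_j\cR_{j-1}=\cR_j.
\end{equation}
Thus $\cR_2=T_2\cR_1$, $\cR_3=T_3T_2\cR_1$, and $\cR_4=T_1^{-1}\cR_1$. Since the
substitutions preserve $d\mathbf{a}$, the left side of (\ref{finite}) equals
\[
\int\big[f-T_2^{-1}f+T_2^{-1}T_3^{-1}f-T_1f\big]\,\cR_1\,d\mathbf{a}.
\]
By hypothesis $T_3^{-1}f=T_1f$, so the bracket is $(1-T_1)(1-T_2^{-1})f$.
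\end{proof}

This completes the proofs of Theorems \ref{un.thm} and \ref{abstract.thm}.

\subsection{An example}

For the Wilson loop $f=\tr(H_2H_1)$, the finite equation reads
\begin{equation}\label{finiteWilson}
\sum_{j=1}^4(-1)^{j-1}\int\tr(H_2H_1)\,\cR_j(x)\,d\mathbf{a}
=\int\tr\big(H_2(I-x^{-1})H_1(I-x)\big)\,\cR_1(x)\,d\mathbf{a}.
\end{equation}
We check it on the figure eight, where edges coincide, faces coincide, and a
face at $v$ is unbounded. Here $e_4=e_1^{-1}$, $e_3=e_2^{-1}$, the lobes are
$F_2$ and $F_4$, and $F_1=F_3$ is the unbounded face. We have $H_1=a_1$,
$H_2=a_2$, and
\[
\cR_1=\cR_3=\rho_{t_2}(a_2)\rho_{t_4}(a_1^{-1}),\quad
\cR_2=\rho_{t_2}(a_2x)\rho_{t_4}(a_1^{-1}),\quad
\cR_4=\rho_{t_2}(a_2)\rho_{t_4}(a_1^{-1}x).
\]
The heat equation and (\ref{magic}) give $\int_Ka\,\rho_t(a)\,da=e^{-t/2}I$.
With $w=e^{-(t_2+t_4)/2}$, the four integrals on the left of
(\ref{finiteWilson}) are therefore $w$, $w\,\tr(x^{-1})$, $w$, and $w\,\tr(x)$.
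Their alternating sum is $w\,\tr((I-x^{-1})(I-x))$, which is the right side. The
coefficient of $s^2$ for $x=e^{sX}$, summed over $X$, is $w$, and this is the
common value of the two sides of (\ref{un}).

\section{Extension to disconnected graphs and to surfaces}\label{ext.sec}

Section \ref{proof.sec} used only (B1), (B2), and the fact that the weight of a
face is a smooth, conjugation-invariant function of its boundary holonomy
satisfying (\ref{heat}). The same proof therefore covers two further settings.

First, suppose that $\G$ is disconnected, and that a bounded face of area $t$
has boundary components with holonomies $h_1,\dots,h_r$. Joining the components
by auxiliary edges and integrating out their variables gives this face the
weight
\[
\int_{K^r}\rho_t\big(y_1h_1y_1^{-1}\cdots y_rh_ry_r^{-1}\big)\,dy_1\cdots dy_r.
\]
This weight is conjugation invariant in each $h_i$ and satisfies (\ref{heat}) in
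each $h_i$. The proof goes through with one cyclic word for each boundary
component.

Second, let $\G$ be a graph in a closed oriented surface, all of whose faces are
disks. The Yang--Mills measure is then $Z^{-1}\cR\,d\mathbf{a}$, where the
product defining $\cR$ runs over all faces and $Z=\int\cR\,d\mathbf{a}$
(Sengupta's formula; see \cite[Section 2.1]{DGHK}). Our proof gives
(\ref{abstractMM}) for the measure $\cR\,d\mathbf{a}$. The case $f=1$ says that
the alternating sum of derivatives annihilates $Z$, so (\ref{abstractMM}) holds
for the normalized measure too. This recovers the theorem of \cite{DGHK} for
such surfaces.

\end{document}
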